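\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Higher order systems on rough domains]{On the $L_p$-solvability of
higher order non-divergence systems with BMO coefficients on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K52, 35J58, 35R05}
\keywords{higher order systems, BMO coefficients, weighted Sobolev spaces,
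Reifenberg flat domains, Hardy's inequality}

\begin{abstract}
We solve the Dirichlet problem for non-divergence parabolic and elliptic
systems of order $2m$ whose leading coefficients are measurable in time and
have small mean oscillations in space. The unweighted theory, known on
$C^{2m-1,1}$ domains, is extended to $C^{m,\alpha}$ domains with
$\alpha>1-1/p$, and is shown to fail for $\alpha=1-1/p$. With powers of the
distance to the boundary as weights, we obtain the optimal range of powers,
reach Reifenberg flat domains for every $p$, and reach all open sets
supporting Hardy's inequality for $p$ near $2$. We also show that the estimates
fail for partially VMO coefficients, which answers a question of Dong.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the amount of boundary regularity needed in the
$L_p$-theory of higher order non-divergence systems with discontinuous
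coefficients. Let
\[
Lu=\sum_{|\alpha|\le 2m}A^\alpha(t,x)D^\alpha u,\qquad
P_\lambda u=u_t+(-1)^mLu+\lambda u,
\]
where $m\ge1$, the $A^\alpha$ are complex $n\times n$ matrices, and $u$ takes
values in $\bC^n$. We study $P_\lambda u=f$ in $(-\infty,T)\times\Omega$,
$\Omega\subset\bR^d$, with zero Dirichlet data, as well as its elliptic
counterpart. Dong and Kim \cite{DK11} proved the unique solvability in
$W^{1,2m}_p$ on bounded $C^{2m-1,1}$ domains, assuming the Legendre--Hadamard
condition and small mean oscillations of the leading coefficients in $x$.

We keep their assumptions on the coefficients and take $\omega^\theta f\in L_p$,
where $\omega$ is the distance to $\partial\Omega$, truncated at $1$. We prove
the unique solvability, with $\omega^\theta u_t,\ \omega^\theta D^{2m}u\in L_p$,
in the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
exponent & weight & domain\\ \hline
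$1<p<\infty$ & $-\frac1p<\theta\le m-\frac1p$ &
 $C^\sigma$ with $\sigma>m+1-\theta-\frac1p$\\
$1<p<\infty$ & $m-\frac1p<\theta<m+1-\frac1p$ & Reifenberg flat\\
$p$ near $2$ & $\theta$ near $m$ & Hardy's inequality holds
\end{tabular}
\end{center}
For $\theta=0$, the first line is the theorem of \cite{DK11} with $C^{2m-1,1}$
replaced by $C^{m,\alpha}$, $\alpha>1-1/p$. The second line admits fractal
boundaries, and the third includes all bounded Lipschitz domains. The total
range of $\theta$ and the threshold for $\sigma$ are optimal, and Hardy's
inequality is necessary in the third line.

The usual proof of a boundary estimate flattens the boundary, which is not
possible in the last two cases. Instead, we use interior estimates to reduce
the problem to a bound for $\omega^{\theta-2m}u$. We then localize this bound,
by slowly varying cut-off functions, to regions whose size is comparable to
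their distance to $\partial\Omega$. In such a region a Reifenberg flat domain
cannot be distinguished from a half space. Moreover, since no derivative of $u$
has to be estimated, it is enough that the error caused by freezing the
coefficients be small in $L_q$ for some $q<p$. The first line of the table then
follows by interpolation and a change of variables, whose singular terms are
controlled by means of the Dirichlet condition.

Several of these ideas come from the second order theory. The reduction to a
bound for $u$ is due to Krylov \cite{Kr99}, and logarithmic cut-off functions
were used by Kim and Krylov \cite{KK04}. The role of Hardy's inequality was
brought out by K.-H. Kim \cite{Kim14} and Seo \cite{Seo}. Our change of
variables is the mollified one of \cite{GH}, which appears in \cite{DK11} for
divergence form systems.

Let us compare the results with the literature. For \emph{divergence} form
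systems of any order, Reifenberg flat domains were treated in
\cite{DK11b,DK18,CK}; see also \cite{MMS} for elliptic systems with distance
weights. For higher order \emph{non-divergence} systems, the strongest
extension of \cite{DK11} known to us for this class of coefficients is
\cite{DK18}. It gives mixed-norm estimates with Muckenhoupt weights in the whole
space and on a half space, which for power weights means $-1/p<\theta<1-1/p$.
Larger powers have been studied mainly for $m=1$. We refer to
\cite{Kr99,KK04,KN,DK15} for real scalar equations on half spaces or on $C^1$
and $C^{1,\alpha}$ domains, and to \cite{Kim14,Seo} for rougher domains with
coefficients continuous in, or independent of, $x$. Second order systems with
BMO coefficients on a half space were treated in \cite{KKL} for
$1-1/p<\theta<2-1/p$, with oscillations measured only on interior cylinders.
The trade-off between $\theta$ and $\sigma$ appears for scalar second order
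operators in \cite{KN,LLRV}, and for a damped plate equation in \cite{DR}. For
elliptic operators with regular coefficients, the boundary smoothness
$m+1-1/p$ was found, in a finer scale of spaces, by Maz'ya and Shaposhnikova
\cite[Chapter 14]{MS}. To our knowledge, for our class of coefficients all
three lines of the table are new when $m\ge2$, and the classes of domains are
new for second order systems as well. We do not consider mixed norms.

One may also try to weaken the assumption on the coefficients. Divergence form
systems and real scalar second order equations admit coefficients that are
merely measurable in one spatial direction. The corresponding question for
non-divergence systems is stated as open in \cite[Section 3]{Do20}; see also the
introduction of \cite{KKL}. We give a counterexample for all $m$ and $p$.

The results are stated in Section \ref{sec2}. Part 1, consisting of Sections
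\ref{sec3}--\ref{sec5}, deals with non-smooth domains. In Part 2 we treat the
half space (Section \ref{sec6}) and $C^\sigma$ domains (Section \ref{sec7}),
and we close with the counterexamples (Section \ref{sec8}).

\section{Main results}\label{sec2}

Throughout, $1<p<\infty$, $p'=p/(p-1)$, $T\in(-\infty,\infty]$, and
$\Omega_T=(-\infty,T)\times\Omega$. No constant depends on $T$. For a nonempty
open set $\Omega\subsetneq\bR^d$, put
\[
\omega(x)=\min\{1,\dist(x,\partial\Omega)\},\qquad
\|f\|_{p,\theta}=\|\omega^\theta f\|_{L_p(\Omega_T)},
\]
and let $L_{p,\theta}$ be the corresponding space. The solution space is
\[
W_{p,\theta}=\big\{u:\ u_t,\,D^ku\in L_{p,\theta}\ \ (0\le k\le2m),\quad
u\in L_{p,\max\{\theta,m\}-2m}\big\}.
\]
The last requirement expresses the Dirichlet condition. If $\Omega$ is a half
space or a bounded Lipschitz domain, a function $u\in W_p^m(\Omega)$ belongs to
$\mathring W^m_p(\Omega)$ if and only if $\omega^{-m}u\in L_p$. In that case
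$W_{p,0}$ is therefore the space of $u\in W^{1,2m}_p(\Omega_T)$ whose
derivatives of order less than $m$ vanish on the lateral boundary. For
$\lambda>0$ we write
\[
[u]_{p,\theta}=\|u_t\|_{p,\theta}
+\sum_{k=0}^{2m}\lambda^{1-\frac k{2m}}\|D^ku\|_{p,\theta},\qquad
\bn u_{p,\theta}=[u]_{p,\theta}+\sum_{k=0}^{2m}\|D^ku\|_{p,\theta-2m+k}.
\]

The coefficients are measurable on $\bR^{d+1}$, with
$|A^\alpha|\le\delta^{-1}$ for $|\alpha|=2m$ and $|A^\alpha|\le K$ otherwise.
They satisfy the Legendre--Hadamard condition
\begin{equation}\label{LH}
\Re\sum_{|\alpha|=2m}\xi^\alpha\big(A^\alpha(t,x)z\big)\cdot\bar z
\ge\delta|\xi|^{2m}|z|^2,\qquad \xi\in\bR^d,\ z\in\bC^n.
\end{equation}
Decreasing $\delta>0$, we assume that $L=\Delta^m$ is admissible. These are the
operators $\sum A^{\alpha\beta}D^\alpha D^\beta$ of \cite{DK11}, with like
terms collected.

\begin{assumption}[$\rho$]\label{A}
There is $R_0\in(0,1]$ such that, for $|\alpha|=2m$, $t\in\bR$, and every ball
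$B\subset\bR^d$ of radius $r\le R_0$,
\[
\int_{t-r^{2m}}^t\int_B\Big|A^\alpha(s,x)-\frac1{|B|}\int_BA^\alpha(s,z)\,dz
\Big|\,dx\,ds\le\rho\,r^{2m}|B|.
\]
\end{assumption}

We begin with Reifenberg flat domains, which need not be bounded.

\begin{assumption}[$\gamma$]\label{R}
There is $R_1\in(0,1]$ such that, for all $y\in\partial\Omega$ and $r\le R_1$,
in some orthonormal coordinate system centered at $y$,
\[
\{x_1>\gamma r\}\cap B_r\subset\Omega\cap B_r\subset\{x_1>-\gamma r\}.
\]
\end{assumption}

\begin{theorem}[Systems on a Reifenberg flat domain]\label{T1}
Let $m-1/p<\theta<m+1-1/p$. There are $\rho,\gamma,N>0$, depending only on
$d,m,n,p,\theta,\delta$, with the following property. Under Assumptions
\ref{A} $(\rho)$ and \ref{R} $(\gamma)$, for every $\lambda\ge\lambda_0$ and
$f\in L_{p,\theta}$, the system $P_\lambda u=f$ in $\Omega_T$ has a unique
solution $u\in W_{p,\theta}$, and
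\begin{equation}\label{main}
\bn u_{p,\theta}\le N\|f\|_{p,\theta}.
\end{equation}
Here $\lambda_0\ge1$ depends on the same parameters and on $K,R_0,R_1$.
\end{theorem}

For $p$ close to $2$ no flatness is needed.

\begin{assumption}[$H$]\label{H}
There is $R_1\in(0,1]$ such that
$\|\omega^{-m}\varphi\|_{L_2}\le H\|D^m\varphi\|_{L_2}$ for all
$y\in\partial\Omega$ and $\varphi\in C_0^\infty(\Omega\cap B_{R_1}(y))$.
\end{assumption}

This holds if $|B_r(y)\setminus\Omega|\ge cr^d$ for $y\in\partial\Omega$ and
$r\le R_1$, and so on every bounded Lipschitz domain. Indeed, averaging Taylor's
formula over base points in $B_{2\omega(x)}(x)\setminus\Omega$ bounds
$\omega^{-m}|\varphi|(x)$ by a multiple of the maximal function of
$D^m\varphi$; cf. \cite{Ha}.

\begin{theorem}[Systems on a set supporting Hardy's inequality]\label{T2}
Let Assumption \ref{H} $(H)$ hold. There is $\eps_0=\eps_0(d,m,n,\delta,H)>0$
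such that, if $|p-2|+|\theta-m|\le\eps_0$, the conclusion of Theorem \ref{T1}
holds under Assumption \ref{A} $(\rho)$ alone. The constants $\rho$, $N$,
$\lambda_0$ now depend also on $H$.
\end{theorem}

The next theorem covers the remaining weights. We write $C^\sigma=C^{k,\alpha}$
for $\sigma=k+\alpha$, $k\in\bZ$, $0\le\alpha<1$.

\begin{theorem}[Systems on a half space or a $C^\sigma$ domain]\label{T3}
Let $-1/p<\theta\le m-1/p$, and let $\Omega$ be $\bR^d_+=\{x_1>0\}$ or a
bounded $C^\sigma$ domain with
\[
\sigma>m+1-\theta-1/p.
\]
There is $\rho=\rho(d,m,n,p,\theta,\delta)>0$ such that, under Assumption
\ref{A} $(\rho)$, for every $\lambda\ge\lambda_0$ and $f\in L_{p,\theta}$, the
system $P_\lambda u=f$ in $\Omega_T$ has a unique solution
$u\in W_{p,\theta}$, and
\[
[u]_{p,\theta}\le N\|f\|_{p,\theta}.
\]
Here $N$ and $\lambda_0\ge1$ depend only on $d,m,n,p,\theta,\delta,K,R_0$, and
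$\Omega$.
\end{theorem}

The choice $\theta=0$ improves the bounded domain theorem of \cite{DK11}.

\begin{corollary}[Unweighted solvability]
Let $\Omega$ be a bounded $C^{m,\alpha}$ domain with $\alpha>1-1/p$. Under
Assumption \ref{A} with $\rho=\rho(d,m,n,p,\delta)$, for $\lambda\ge\lambda_0$
and $f\in L_p(\Omega_T)$, the system $P_\lambda u=f$ has a unique solution
$u\in W^{1,2m}_p(\Omega_T)$ with zero Dirichlet data, and
$[u]_{p,0}\le N\|f\|_{L_p(\Omega_T)}$.
\end{corollary}

\begin{remark}\label{ell}
If the coefficients are independent of $t$, each theorem implies the same
statement for $(-1)^mLu+\lambda u=f$ in $\Omega$, with $t$ omitted from the
spaces and norms. To see this, take $T=\infty$, a real
$\eta\in C_0^\infty(\bR)$ with $\int\eta^2=1$, and $\eta_R=\eta(\cdot/R)$.
Applying the parabolic estimate to $\eta_Ru$ and letting $R\to\infty$ gives the
elliptic estimate. If $P_\lambda U=\eta_Rf$, then $u=R^{-1}\int\eta_RU\,dt$
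solves the elliptic system up to the error $R^{-2}\int\eta'(t/R)U\,dt$, whose
norm is at most $NR^{-1}\|f\|_{p,\theta}$. A Neumann series gives existence.
\end{remark}

\part{Systems on non-smooth domains}

In this part we prove Theorems \ref{T1} and \ref{T2}. The geometry of $\Omega$
enters only in Section \ref{sec4}, where the coefficients depend on $t$ alone.

\section{Some auxiliary results}\label{sec3}

We call $P_\lambda$ \emph{simple} if $\lambda>0$, $L$ has no lower-order terms,
and its coefficients depend only on $t$. We rely on the following known
results. Assertions (i) and (ii) are contained in \cite[Theorems 2--4]{DK11},
and (iii) is a special case of the half space estimate in
\cite[Section 5]{DK18}. The stated dependence on $R_0$ results from a dilation
which makes $R_0=1$. For $\Omega=\bR^d$ we put $\omega=1$.

\begin{theorem}[Dong--Kim]\label{DK}
Let $\Omega=\bR^d$ or $\bR^d_+$, and let $L$ have no lower-order terms. There
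are $\rho,N,\lambda_*>0$, depending only on $d,m,n,p,\delta$, such that the
following hold.

\textup{(i)} Under Assumption \ref{A} $(\rho)$, for
$\lambda\ge\lambda_*R_0^{-2m}$, the map $P_\lambda:W_{p,0}\to L_p(\Omega_T)$ is
bijective and
\begin{equation}\label{unw}
[u]_{p,0}\le N\|P_\lambda u\|_{L_p}.
\end{equation}

\textup{(ii)} For simple operators, \textup{(i)} holds for all $\lambda>0$. If
in addition $u\in W_{p,0}$ and $P_\lambda u=D_1^mF$ with $F\in L_p$, then
$\|D^mu\|_{L_p}\le N\|F\|_{L_p}$.

\textup{(iii)} Let $w$ be an even Muckenhoupt $A_p(\bR)$ weight with constant
at most $K_0$, bounded above and away from zero. If $\rho,N,\lambda_*$ are
allowed to depend also on $K_0$, then \eqref{unw} holds with all norms taken
with respect to $w(x_1)\,dx\,dt$.
\end{theorem}

\begin{remark}\label{cons}
In the whole space, the inverses of $P_\lambda$ for two exponents $p,q$ agree
on $L_p\cap L_q$. This is clear for $L=\Delta^m$, where the inverse is a
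convolution. It follows in general from the method of continuity applied to
$P_\lambda:W_{p,0}\cap W_{q,0}\to L_p\cap L_q$. By the Riesz--Thorin theorem and
density, \eqref{unw} in the whole space therefore holds with the same
$\rho,N,\lambda_*$ for all $p\in[3/2,3]$.
\end{remark}

Now let $\Omega$ be arbitrary, and let $V_{p,\theta}$ be the Banach space of
functions with $\bn u_{p,\theta}<\infty$. Take a Whitney covering of $\Omega$
by balls $B_i=B_{r_i}(x_i)$, $r_i=\omega(x_i)/8$, such that the overlap of the
balls $2B_i$ is bounded by $N(d)$. On $2B_i$ the function $\omega$ is
comparable to $r_i$. Summing the interpolation inequalities on the balls $B_i$,
we get, for every $\eps>0$,
\begin{equation}\label{interp}
\sum_{k<2m}\|D^ku\|_{p,\theta-2m+k}
\le\eps\|D^{2m}u\|_{p,\theta}+N(\eps)\|u\|_{p,\theta-2m}.
\end{equation}
Since $\omega\le1$, it follows that
\begin{equation}\label{incl}
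W_{p,\theta}=V_{p,\theta}\quad(\theta\ge m),\qquad
V_{p,\theta}\subset W_{p,\theta}\subset V_{p,m}\quad(\theta\le m).
\end{equation}

\begin{lemma}\label{int}
Let $\theta\in\bR$, and let $L$, $\rho$, $\lambda$ be as in Theorem
\ref{DK} \textup{(i)}. For any $\Omega$ and $u\in V_{p,\theta}$,
\[
\bn u_{p,\theta}\le
N_1\big(\|P_\lambda u\|_{p,\theta}+\|u\|_{p,\theta-2m}\big),
\]
where $N_1=N_1(d,m,n,p,\theta,\delta)$. One constant $N_1$ serves for all
$p\in[3/2,3]$ and $|\theta-m|\le1$.
\end{lemma}

\begin{proof}
Take $\eta_i\in C_0^\infty(2B_i)$ with $\eta_i=1$ on $B_i$ and
$|D^k\eta_i|\le Nr_i^{-k}$. Apply \eqref{unw} in the whole space to $\eta_iu$,
multiply by $r_i^\theta$, and take the $\ell_p$ norm in $i$. This gives
\[
[u]_{p,\theta}\le N\|P_\lambda u\|_{p,\theta}
+N\sum_{k<2m}\|D^ku\|_{p,\theta-2m+k}.
\]
It remains to use \eqref{interp}. The last assertion follows from Remark
\ref{cons}.
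\end{proof}

\section{Weighted estimates for systems with simple coefficients}\label{sec4}

For $s\in\bR$, $y\in\partial\Omega$, $R\in(0,1]$, and $\kappa\in(0,1)$, define
the \emph{cell}
\[
U(\kappa,R)=\{(t,x):\ |t-s|<R^{2m},\ x\in\Omega\cap B_R(y),\
\omega(x)>\kappa R\}.
\]
We say that $\Omega$ has \emph{property $Z(N_0,\kappa)$} for the pair
$(p,\theta)$ if
\begin{equation}\label{Z}
\|v\|_{p,\theta-2m}\le N_0\|\bar Pv\|_{p,\theta}
\end{equation}
for every $T$, every simple operator $\bar P$, every cell $U=U(\kappa,R)$ with
$R\le R_1/2$, and every $v\in C_0^\infty(U)$. By approximation, \eqref{Z} then
holds for all $v\in W_p^{1,2m}(\bR^d_T)$ vanishing outside a compact subset of
$U$. On $\Omega\cap B_R(y)$ the function $\omega$ is the distance to
$\partial\Omega$, so \eqref{Z} is invariant under the parabolic dilation which
makes $R=1$.

Our goal is to verify this property with $N_0$ \emph{independent of $\kappa$}.

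\subsection{Reifenberg flat domains}

\begin{lemma}\label{half}
Let $m-1/p<\theta<m+1-1/p$ and let $\bar P$ be simple. For
$v\in C_0^\infty(\bR\times\bR^d_+)$ we have, with norms over
$(-\infty,T)\times\bR^d_+$,
\[
\|x_1^{\theta-2m}v\|_{L_p}\le
N(d,m,n,p,\theta,\delta)\|x_1^\theta\bar Pv\|_{L_p}.
\]
\end{lemma}

\begin{proof}
Let $G$ be the inverse of $\bar P$ on $\bR\times\bR^d_+$ given by Theorem
\ref{DK}, and let $I_j$, $j\in\bZ$, be the indicator of
$\{2^j\le x_1<2^{j+1}\}$. Suppose that $f=I_jf\in L_p$ and $w=Gf$. Then
$f=D_1^mF$, where
\[
F(t,x)=\frac{(-1)^m}{(m-1)!}\int_{x_1}^\infty(r-x_1)^{m-1}f(t,r,x')\,dr,
\qquad\|F\|_{L_p}\le N2^{jm}\|f\|_{L_p}.
\]
By Theorem \ref{DK} (ii),
$2^{-jm}\|D^mw\|_{L_p}+\|D^{2m}w\|_{L_p}\le N\|f\|_{L_p}$. Apply the half line
inequality
\[
\sup|g|\le N2^{-j/p}\big(\|g\|_{L_p}+2^{jm}\|g^{(m)}\|_{L_p}\big)
\]
to $g=D_1^mw(t,\cdot,x')$. It shows that $M(t,x')=\sup_{x_1}|D_1^mw|$ satisfies
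$\|M\|_{L_p}\le N2^{j(m-1/p)}\|f\|_{L_p}$. The boundary condition and Taylor's
formula give $|w|\le x_1^mM$. Hence
\begin{equation}\label{off1}
\|I_iGI_j\|_{L_p\to L_p}\le N2^{i(m+1/p)+j(m-1/p)}.
\end{equation}
Integration by parts shows that $G^*$ is the Dirichlet inverse, on $L_{p'}$, of
the formal adjoint of $\bar P$. The latter is simple after a reversal of time.
Applying \eqref{off1} to it, we obtain
\begin{equation}\label{off2}
\|I_iGI_j\|_{L_p\to L_p}\le N2^{j(m+1/p')+i(m-1/p')}.
\end{equation}
Using \eqref{off1} for $i\le j$ and \eqref{off2} for $i>j$, we find
\[
2^{i(\theta-2m)}\|I_iGI_j\|_{L_p\to L_p}2^{-j\theta}\le N2^{-c|i-j|},
\]
where $c=\min\{\theta-m+1/p,\ m+1/p'-\theta\}>0$. By Young's inequality on
$\bZ$, $\|x_1^{\theta-2m}Gf\|_{L_p}\le N\|x_1^\theta f\|_{L_p}$ for all
$f\in L_p$. Finally, by uniqueness, $v=G(1_{t<T}\bar Pv)$ for $t<T$.
\end{proof}

\begin{corollary}\label{ZR}
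Let $m-1/p<\theta<m+1-1/p$. There is $N_0=N_0(d,m,n,p,\theta,\delta)$ such
that, for every $\kappa\in(0,1)$, Assumption \ref{R} $(\gamma)$ with
$\gamma\le\kappa/4$ implies $Z(N_0,\kappa)$.
\end{corollary}

\begin{proof}
Use the coordinates given by Assumption \ref{R} for $B_{2R}(y)$. A rotation
changes $\delta$ at most by a factor depending on $d,m,n$. Let
$(t,x)\in U(\kappa,R)$. The point $(-2\gamma R,x')$ lies in
$B_{2R}\setminus\Omega$, so $\omega(x)\le x_1+2\gamma R$. A boundary point $z$
nearest to $x$ lies in $B_{2R}\setminus\Omega$ too, so $z_1\le2\gamma R$ and
$\omega(x)\ge x_1-2\gamma R$. Thus $|\omega(x)-x_1|\le\omega(x)/2$ on the cell,
and Lemma \ref{half} applies.
\end{proof}

\subsection{Sets supporting Hardy's inequality}

\begin{lemma}\label{ZH}
Let Assumption \ref{H} $(H)$ hold. There is $N_0=N_0(d,m,n,\delta,H)$ with the
following property. For every $\kappa\in(0,1)$ there is
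$\eps_1=\eps_1(d,m,n,\delta,H,\kappa)\in(0,1/2)$ such that $Z(N_0,\kappa)$
holds whenever $|p-2|+|\theta-m|\le\eps_1$.
\end{lemma}

\begin{proof}
We may assume $R=1$. Put $U=U(\kappa,1)$ and $E=\Omega\cap B_1(y)$. By
\eqref{LH} and Plancherel's theorem, the spatial part of $\bar P$ is coercive
on $\mathring W_2^m(E)$. So, for $g\in L_2(U)$ extended by zero, the system
$\bar Pw=\omega^{-m}g$ has a unique weak solution
$w\in L_2(\bR;\mathring W^m_2(E))$, and
\[
\sup_t\|w(t)\|_{L_2(E)}^2+\|D^mw\|_{L_2}^2
\le N\|g\|_{L_2}\|\omega^{-m}w\|_{L_2}\le NH\|g\|_{L_2}\|D^mw\|_{L_2}.
\]
Hence the operator $Sg=(\omega^{-m}w)|_U$ has norm at most
$N'=N'(d,m,n,\delta,H)$ on $L_2(U)$.

Let $q=2+4m/d$. The same energy estimate and the Gagliardo--Nirenberg inequality
give $\|w\|_{L_q}\le N\|g\|_{L_2}\le N\|g\|_{L_q}$. Thus $S$ has norm at most
$N\kappa^{-m}$ on $L_q(U)$. The operator $S^*$ is built in the same way from
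the formal adjoint of $\bar P$, so this bound for $S$ holds on $L_{q'}(U)$ as
well. By the Riesz--Thorin theorem, the norm of $S$ on $L_p(U)$ is at most
$2N'$ if $|p-2|\le\eps_1$ and $\eps_1$ is small.

Given $v\in C_0^\infty(U)$, take $g=1_{t<T}\,\omega^m\bar Pv$. Then $w=v$ for
$t<T$ by the energy estimate, so $\|v\|_{p,-m}\le2N'\|\bar Pv\|_{p,m}$. Since
$\kappa<\omega<1$ on $U$, passing from $m$ to $\theta$ costs a factor
$\kappa^{-|\theta-m|}$, which is at most $2$ for small $\eps_1$. The lemma
follows with $N_0=4N'$.
\end{proof}

\section{$L_p$-estimates for systems on non-smooth domains}\label{sec5}

We first freeze the coefficients in one cell. Fix $q=q(d,m,p)\in(1,p)$ such
that $\tau:=1/q-1/p<1/(d+2m)$. Then the parabolic Sobolev embedding reads
\begin{equation}\label{emb}
\sum_{k<2m}\|D^kw\|_{L_p(\bR^d_T)}\le N\|w\|_{W_q^{1,2m}(\bR^d_T)}.
\end{equation}

\begin{lemma}\label{freeze}
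Suppose that $Z(N_0,\kappa)$, $\kappa<1/4$, and Assumption \ref{A} $(\rho)$
hold, that $L$ has no lower-order terms, and that $\lambda>0$. Let
$R\le\min\{R_0,R_1/2\}$, and let $v\in W^{1,2m}_p(\bR^d_T)$ vanish outside a
cell $U(4\kappa,R/2)$. Then
\[
\|v\|_{p,\theta-2m}\le N_0\|P_\lambda v\|_{p,\theta}
+N_2\rho^\tau\|D^{2m}v\|_{p,\theta},
\]
where $N_2=N_2(d,m,n,p,\theta,\delta,N_0,\kappa)$.
\end{lemma}

\begin{proof}
After a dilation, $R=1$. Let $U'=U(4\kappa,1/2)$ and $U=U(\kappa,1)$ have the
same center $(s,y)$. Let $\bar A^\alpha(t)$ be the mean of $A^\alpha(t,\cdot)$
over $B_1(y)$, and let $\bar P$ be the simple operator with these coefficients
and the same $\lambda$. Then $\bar Pv=P_\lambda v+g$, where
\[
g=(-1)^m\sum_{|\alpha|=2m}(\bar A^\alpha-A^\alpha)D^\alpha v
\]
vanishes outside $U'$. The time interval of $U'$ has length less than $1$.
Assumption \ref{A}, the boundedness of the coefficients, and H\"older's
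inequality therefore give $\|g\|_{L_q}\le N\rho^\tau\|D^{2m}v\|_{L_p}$.

Since $g\in L_p\cap L_q$, Theorem \ref{DK} and Remark \ref{cons} provide a
solution $w\in W^{1,2m}_p\cap W^{1,2m}_q$ of $\bar Pw+w=g$ in $\bR^d_T$. By
\eqref{unw} and \eqref{emb},
\begin{equation}\label{wsmall}
\sum_{k<2m}\|D^kw\|_{L_p}\le N\rho^\tau\|D^{2m}v\|_{L_p},
\end{equation}
with $N$ independent of $\lambda$. The distance from $U'$ to the complement of
$U$ is at least $\kappa$. Take $\eta\in C_0^\infty(U)$ with $\eta=1$ on $U'$
and with derivatives bounded in terms of $d$, $m$, and $\kappa$. As $\eta g=g$,
\[
\bar P(v-\eta w)=P_\lambda v+\eta w-\big(\bar P(\eta w)-\eta\bar Pw\big).
\]
The expression in parentheses does not contain $\lambda$ and involves only
$D^kw$ with $k<2m$. We now apply \eqref{Z} to $v-\eta w$, and estimate all the
terms containing $w$ by \eqref{wsmall}, using $\kappa<\omega<1$ on $U$.
\end{proof}

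Next we put the cells together. Note that the large constant $N_2$ multiplies
only $\rho^\tau$, which will be chosen after $\kappa$.

\begin{proposition}\label{apriori}
Let $\theta\in\bR$, $N_0>0$, and let $N_1$ be as in Lemma \ref{int}. There are
$\kappa=\kappa(d,m,n,\delta,N_0,N_1)\in(0,1/4)$, and $\rho,N>0$ depending only
on $d,m,n,p,\theta,\delta,N_0$, such that $Z(N_0,\kappa)$ and Assumption
\ref{A} $(\rho)$ imply
\[
\bn u_{p,\theta}\le N\|P_\lambda u\|_{p,\theta},\qquad
u\in V_{p,\theta},\ \lambda\ge\lambda_0.
\]
Here $\lambda_0$ depends in addition on $K,R_0,R_1$.
\end{proposition}

\begin{proof}
For $\lambda\ge1$ the lower-order terms contribute at most
$NK\lambda^{-1/(2m)}[u]_{p,\theta}$, so we may assume that they are zero.

\emph{Step 1: cut-off functions.} Let $\psi\in C^\infty(\Omega)$ be a
regularized distance \cite[Chapter VI]{St}, so that, with $c=c(d)\ge1$,
\[
\dist(\cdot,\partial\Omega)\le\psi\le c\dist(\cdot,\partial\Omega),\qquad
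|D^k\psi|\le N(d,k)\psi^{1-k}.
\]
Fix $\chi\in C_0^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1/2,1/2]$. Let $\eps\in(0,1)$, $\Lambda=e^{1/\eps}$, and
$r_j=\Lambda^{2-j}$. Let $j_0$ be the least integer with
$8\sqrt d\,r_{j_0}\le\min\{R_0,R_1/2\}$. For $j\ge j_0$ and
$l=(l_0,\dots,l_d)\in\bZ^{d+1}$ put
\[
\zeta_{jl}(t,x)=\chi\big(j+\eps\log\psi(x)\big)\,
\chi(r_j^{-2m}t-l_0)\prod_{i=1}^d\chi(r_j^{-1}x_i-l_i).
\]
Each point lies in at most $2^{d+2}$ of the supports. At each point with
$\omega<r_*:=\Lambda^{-j_0}/c$, one of these functions equals $1$. On the
support of $\zeta=\zeta_{jl}$ we have $\Lambda^{-j-1}<\psi<\Lambda^{1-j}$, and
so
\begin{equation}\label{supp}
c^{-1}\Lambda^{-3}r_j<\omega<\Lambda^{-1}r_j\le\eps r_j.
\end{equation}
Since $|D^k\log\psi|\le N\omega^{-k}$ for $k\ge1$, this yields
\begin{equation}\label{slow}
\omega^{2m}|\zeta_t|+\sum_{k=1}^{2m}\omega^k|D^k\zeta|\le N(d,m)\eps.
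\end{equation}
If $\zeta\not\equiv0$, take $(s,x_0)\in\supp\zeta$ and a point
$y\in\partial\Omega$ nearest to $x_0$. On $\supp\zeta$ we have
$|t-s|<2r_j^{2m}$ and $|x-y|<(2\sqrt d+1)r_j$. Together with \eqref{supp}, this
shows that
\[
\supp\zeta\subset U(4\kappa,R/2),\qquad R=8\sqrt d\,r_j,\qquad
\kappa=(32c\sqrt d\,\Lambda^3)^{-1}.
\]

\emph{Step 2: summation.} Put $Y=\sum_{k\le2m}\omega^{k-2m}|D^ku|$, so that
$\|Y\|_{p,\theta}\le\bn u_{p,\theta}$. By \eqref{slow},
\[
|P_\lambda(\zeta u)|\le(|P_\lambda u|+N\eps Y)1_{\supp\zeta},\qquad
|D^{2m}(\zeta u)|\le NY1_{\supp\zeta}.
\]
Apply Lemma \ref{freeze} to each $\zeta_{jl}u$ and take the $\ell_p$ norm in
$(j,l)$. With $N_3=N_3(d,m,n,\delta)$ we get
\[
\|u1_{\omega<r_*}\|_{p,\theta-2m}\le N_0N_3\|P_\lambda u\|_{p,\theta}
+N_3(N_0\eps+N_2\rho^\tau)\bn u_{p,\theta}.
\]
Also $\|u1_{\omega\ge r_*}\|_{p,\theta-2m}\le
r_*^{-2m}\lambda^{-1}\bn u_{p,\theta}$. Lemma \ref{int} now gives
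\[
\bn u_{p,\theta}\le N_1(1+N_0N_3)\|P_\lambda u\|_{p,\theta}
+N_1\big(N_0N_3\eps+N_2N_3\rho^\tau+r_*^{-2m}\lambda^{-1}\big)
\bn u_{p,\theta}.
\]
First choose $\eps$ with $N_1N_0N_3\eps\le1/4$. This fixes $\kappa$, $N_2$, and
$r_*$. Then choose $\rho$ with $N_1N_2N_3\rho^\tau\le1/4$, and finally
$\lambda_0\ge4N_1r_*^{-2m}$, both subject to the requirements of Lemma
\ref{int}. Since $\bn u_{p,\theta}<\infty$, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
For Theorem \ref{T1}, take $N_0$ from Corollary \ref{ZR}, then $\kappa$ from
Proposition \ref{apriori}, and then $\gamma\le\kappa/4$. For Theorem \ref{T2},
take $N_0$ from Lemma \ref{ZH}. By the last assertion of Lemma \ref{int}, one
$\kappa$ serves in Proposition \ref{apriori} for all $p\in[3/2,3]$ and
$|\theta-m|\le1$. We then take $\eps_0\le\eps_1$, with $\eps_1$ from Lemma
\ref{ZH} for this $\kappa$. In both cases we obtain the a priori estimate
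\eqref{main} in $V_{p,\theta}$.

After decreasing $\rho$, and $\gamma$ or $\eps_0$, and increasing $\lambda_0$,
we have the same estimate for the pairs $(p,m)$ and $(p',2m-\theta)$. For
Theorem \ref{T1}, note that these pairs also satisfy its hypothesis. Uniqueness
in $W_{p,\theta}$ now follows from \eqref{incl}.

It suffices to prove existence in $V_{p,\theta}$ for $T=\infty$, since $f$ can
be extended by zero. By the method of continuity we may assume $L=\Delta^m$.
The range of $P_\lambda:V_{p,\theta}\to L_{p,\theta}$ is closed. Suppose that
$h\in L_{p',-\theta}$ annihilates it. Then
\[
-h_t+(-\Delta)^mh+\lambda h=0\quad\text{in }\bR\times\Omega
\]
in the sense of distributions, so $h$ is smooth. We use the interior estimates
for this constant coefficient equation on the cylinders
$(t,t+r_i^{2m})\times B_i$ and sum them. They give $D^kh\in L_{p',k-\theta}$
for $k\le2m$, and then $h_t\in L_{p',2m-\theta}$ by the equation. Thus
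$h\in V_{p',2m-\theta}$. Reversing time and using the a priori estimate for
$(p',2m-\theta)$, we conclude that $h=0$.
\end{proof}

\part{Systems on a half space or a $C^\sigma$ domain}

Here we prove Theorem \ref{T3} and discuss optimality. A half space and a
bounded $C^1$ domain satisfy Assumption \ref{R} $(\gamma)$ for every
$\gamma>0$. Hence uniqueness in Theorem \ref{T3} follows from \eqref{incl} and
Theorem \ref{T1} with $\theta=m$. It remains to construct, for $T=\infty$, a
solution satisfying the estimate. By a Neumann series argument for large
$\lambda$, we may assume that $L$ has no lower-order terms.

\section{$L_p$-estimates for systems on a half space}\label{sec6}

\begin{proof}[Proof of Theorem \ref{T3} for $\Omega=\bR^d_+$]
Let $G:L_{p,m}\to W_{p,m}$ be the inverse of $P_\lambda$ given by Theorem
\ref{T1}. Since $W_{p,0}\subset W_{p,m}$, its restriction to $L_{p,0}$ is the
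inverse given by Theorem \ref{DK}. So the operators $\partial_tG$ and
$\lambda^{1-k/(2m)}D^kG$, $k\le2m$, are bounded on both $L_{p,0}$ and
$L_{p,m}$, uniformly in $\lambda\ge\lambda_0$. By the Stein--Weiss
interpolation theorem they are uniformly bounded on $L_{p,\theta}$ for
$0\le\theta\le m$.

If $-1/p<\theta<0$, then $f\in L_{p,\theta}\subset L_{p,0}$ and
$Gf\in W_{p,0}$. For $0<\eps<1$ the weights
\[
w_\eps(x_1)=\max\big\{1,\min\{|x_1|^{\theta p},\eps^{\theta p}\}\big\}
\]
are truncations of an $A_1$ weight, so their $A_p$ constants are bounded
independently of $\eps$. We apply Theorem \ref{DK} (iii) and let
$\eps\searrow0$, so that $w_\eps\nearrow\omega^{\theta p}$.

In both cases $[Gf]_{p,\theta}\le N\|f\|_{p,\theta}$ and $Gf\in L_{p,-m}$.
Hence $Gf\in W_{p,\theta}$.
\end{proof}

The next lemma will control the terms produced by flattening the boundary. It
is here that the Dirichlet condition lowers the smoothness required of the
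domain.

\begin{lemma}\label{hardy}
Let $\Omega=\bR^d_+$, $\theta\le m$, $\lambda\ge1$, and
$h=\lambda^{-1/(2m)}$. Let $0\le k<2m$ and $0<s\le2m-k$, and suppose that
$\theta-s+1/p$ is greater than $k-m$ and is not an integer. Then, for
$v\in W_{p,\theta}$,
\[
\|D^kv\|_{p,\theta-s}\le N(d,m,n,p,\theta,s)\,h^{2m-k-s}[v]_{p,\theta}.
\]
\end{lemma}

\begin{proof}
By definition, $\|D^jv\|_{p,\theta}\le h^{2m-j}[v]_{p,\theta}$. This gives the
estimate on $\{x_1>h/2\}$. Put $z=\chi(x_1/h)D^kv$, with $\chi$ as in Section
\ref{sec5}. We use Hardy's inequality on the half line,
\[
\|x_1^\nu g\|_{L_p}\le|\nu+1/p|^{-1}\|x_1^{\nu+1}g'\|_{L_p},
\]
which holds if $\nu+1/p>0$ and $g$ vanishes for large $x_1$, or if $\nu+1/p<0$
and $g(0+)=0$. Take $g=D_1^iz(t,\cdot,x')$ and $\nu=\theta-s+i$, where
$0\le i<2m-k$. If $\nu+1/p<0$, then $k+i<m$. In that case $v\in V_{p,m}$ gives
$g/x_1,\,g'\in L_p$, and hence $g(0+)=0$, for almost all $(t,x')$. So the
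inequality applies for every $i$, and
\[
\|x_1^{\theta-s}z\|_{L_p}\le N\|x_1^{\theta+2m-k-s}D_1^{2m-k}z\|_{L_p}
\le Nh^{2m-k-s}\sum_{j=k}^{2m}h^{j-2m}\|D^jv\|_{p,\theta}.
\]
The lemma follows.
\end{proof}

\section{Systems on a bounded domain}\label{sec7}

\begin{proof}[Proof of Theorem \ref{T3} for bounded $\Omega$]
Put $a=\sigma-1$. Decreasing $\sigma$ slightly, we may assume that
\begin{equation}\label{a}
a>m-\theta-1/p\ge0,\qquad a\notin\bZ,\qquad a+\theta+1/p\notin\bZ.
\end{equation}
Let $a_0=\min\{a,1\}$ and $h=\lambda^{-1/(2m)}\le1$.

\emph{Step 1: the change of variables.} Fix $x_0\in\partial\Omega$. In suitable
coordinates and for some $r\le1$,
\[
\Omega\cap B_r(x_0)=\{x_1>\phi(x')\}\cap B_r(x_0),
\]
where $\phi\in C^\sigma(\bR^{d-1})$ has compact support and $|D\phi|\le\rho$.
(If $d=1$, no change of variables is needed.) With
$\eta\in C_0^\infty(\bR^{d-1})$ of integral $1$, define on $\bR^d$
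\[
\tilde\phi(y)=\int\eta(z)\phi(y'-y_1z)\,dz,\qquad
\Psi(y)=(y_1+\tilde\phi(y),y').
\]
Then $|D\Psi-I|\le N(d)\rho$. For small $\rho$, $\Psi$ is a $C^1$
diffeomorphism of $\bR^d$ which maps $\bR^d_+$ onto $\{x_1>\phi(x')\}$, and
both $\Psi$ and $\Psi^{-1}$ have Lipschitz constant at most $2$. If
$\Psi(y)\in\Omega\cap B_{r/2}(x_0)$, its distance to $\partial\Omega$ is
comparable to $y_1$. For functions of $y$ we write $\omega=\min\{1,y_1\}$.

A derivative of $\tilde\phi$ of order $j\le\lfloor\sigma\rfloor$ is a sum of
mollifications, at scale $y_1$, of derivatives $D^\beta\phi$ with $|\beta|=j$.
Further derivatives can be put on the kernels. The resulting kernels have
integral zero, so we may subtract $D^\beta\phi(y')$ and use its H\"older
continuity. Hence $|D^j\tilde\phi|\le N\omega^{-(j-\sigma)_+}$ in $\bR^d_+$.
Since $(i-a)_++(j-a)_+\le(i+j-a)_+$, the matrix
$C=((D\Psi)^{-1})^{\rm tr}$ satisfies $|D^jC|\le N\omega^{-(j-a)_+}$.

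If $u=v\circ\Psi^{-1}$, then $(Du)\circ\Psi=C\,Dv$, and by induction
\begin{equation}\label{chain}
(D^\alpha u)\circ\Psi=\sum_{|\beta|\le|\alpha|}c_{\alpha\beta}D^\beta v,
\qquad|c_{\alpha\beta}|\le N\omega^{-(|\alpha|-|\beta|-a)_+}.
\end{equation}
Indeed, $c_{\alpha\beta}$ is a sum of products of derivatives of entries of
$C$, of total order $|\alpha|-|\beta|$.

Let $\hat L$ be the homogeneous operator of order $2m$ on $\bR^{d+1}$ with
symbol $\sum_{|\alpha|=2m}A^\alpha(t,\Psi(y))(C(y)\xi)^\alpha$. It satisfies
the boundedness condition and \eqref{LH} with a constant depending only on
$d,m,n,\delta$. We have $|C-I|\le N\rho$, and $\Psi$ maps each ball into a ball
of twice the radius. So $\hat L$ satisfies Assumption \ref{A} $(N\rho)$ with
$R_0/2$ in place of $R_0$, where $N=N(d,m,n,\delta)$. Thus the half space case
applies to $\hat L$ for a small $\rho$ which is independent of $\Omega$.

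\emph{Step 2: local approximate solutions.} Let $g\in L_{p,\theta}$ vanish for
$x\notin B_{r/2}(x_0)$. Let $v\in W_{p,\theta}$ solve
$v_t+(-1)^m\hat Lv+\lambda v=g\circ\Psi$ in $\bR\times\bR^d_+$, so that
$[v]_{p,\theta}\le N\|g\|_{p,\theta}$. Put $u=v\circ\Psi^{-1}$.

Let $|\beta|=k<|\alpha|=l\le2m$ and $s=(l-k-a)_+$. If $s>0$, then by \eqref{a}
the number $\theta-s+1/p$ is not an integer, and
\[
\theta-s+1/p\ge\theta+1/p+a-2m+k>k-m.
\]
So Lemma \ref{hardy} applies. Its conclusion is trivial if $s=0$. Since
$2m-k-s\ge2m-l+a_0$, we obtain
\[
\|c_{\alpha\beta}D^\beta v\|_{p,\theta}\le Nh^{2m-l+a_0}\|g\|_{p,\theta}.
\]
By \eqref{chain}, with norms taken over
$\bR\times(\Omega\cap B_{r/2}(x_0))$, it follows that
\begin{equation}\label{local}
[u]_{p,\theta}\le N\|g\|_{p,\theta},\qquad
\|P_\lambda u-g\|_{p,\theta}\le Nh^{a_0}\|g\|_{p,\theta},\qquad
\|u\|_{p,-m}<\infty.
\end{equation}

\emph{Step 3: patching.} Take smooth functions $\zeta_0,\dots,\zeta_J$ with
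$\sum\zeta_i^2=1$ on $\bar\Omega$, such that $\zeta_0\in C_0^\infty(\Omega)$
and each other $\zeta_i$ is supported in one of the balls $B_{r/2}(x_0)$. Let
$f\in L_{p,\theta}$. For $i\ge1$, let $u_i$ be given by Step 2 with
$g=\zeta_if$. Let $u_0$ solve $P_\lambda u_0=\zeta_0f$ in the whole space. Put
$Sf=\sum\zeta_iu_i$. By \eqref{local} and \eqref{unw}, $Sf\in W_{p,\theta}$ and
$[Sf]_{p,\theta}\le N\|f\|_{p,\theta}$.

The commutator of $P_\lambda$ with $\zeta_i$ involves only $D^ku_i$ with
$k<2m$, so its norm is at most $Nh\|f\|_{p,\theta}$. Therefore
$P_\lambda S=I+E$, where $E$ has norm at most $Nh^{a_0}$ on $L_{p,\theta}$. For
large $\lambda$ this is less than $1/2$, and $S(I+E)^{-1}f$ is the required
solution.
\end{proof}

\section{Remarks on the optimality of the assumptions}\label{sec8}

By Remark \ref{ell}, it is enough to consider elliptic equations, so all
functions in this section are independent of $t$. Let
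$\cP=(-\Delta)^m+\lambda$, $\lambda>0$. Take $\mu\in\bC$ with
$(-1)^m\mu^{2m}+\lambda=0$, and $f_0\in C_0^\infty(\Omega)$ with
$\int f_0e^{\mu x_1}\,dx\ne0$. Testing with $e^{\mu x_1}$ shows that
\begin{equation}\label{nosol}
\cP u=f_0\ \text{ has no compactly supported solution in }\bR^d.
\end{equation}

\subsection{The range of weights}
Let $\Omega$ be a ball. If $\theta\le-1/p$, then $\cP u=f_0$ has no solution in
$W_{p,\theta}$. Indeed, such a solution belongs to $W_{p,0}$ and is therefore
smooth up to the boundary. As $\omega^{\theta p}$ is not integrable near any
boundary point, $D^ku=0$ on $\partial\Omega$ for $k\le2m$. The extension of $u$
by zero then contradicts \eqref{nosol}.

If $\theta\ge m+1-1/p$, the a priori estimate fails. Let
$z\in C^\infty(\bar\Omega)$ solve $\cP z=0$ with Dirichlet data
$(0,\dots,0,1)$, so that $|D^kz|\le N\omega^{m-1-k}$ for $k\le2m$. With $\chi$
and $\psi$ from Section \ref{sec5}, put
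$z_\eps=\chi(\eps\log\psi)z\in C_0^\infty(\Omega)$. Then
$|\cP z_\eps|\le N\eps\omega^{-m-1}1_{\psi>e^{-1/\eps}}$. Hence
$\|\cP z_\eps\|_{p,\theta}^p\le N\eps^{p-1}\to0$, whereas
$\|z_\eps\|_{p,\theta}\to\|z\|_{p,\theta}>0$.

\subsection{Hardy's inequality}
Suppose that $\cP u=f$ has a solution $u\in W_{2,m}$ for every $f\in L_{2,m}$.
By \eqref{incl}, $u\in W^m_2(\Omega)$, so
$|\int f\varphi|\le N(f)\|\varphi\|_{W^m_2}$ for
$\varphi\in C_0^\infty(\Omega)$. The uniform boundedness principle gives
$\|\omega^{-m}\varphi\|_{L_2}\le N\|\varphi\|_{W_2^m}$. By the Poincar\'e
inequality in unit balls, Assumption \ref{H} holds for some $H$. Thus the class
of open sets in Theorem \ref{T2} is the largest possible.

\subsection{The smoothness of the boundary}
The inequality for $\sigma$ in Theorem \ref{T3} cannot be replaced by an
equality. For $\theta=0$, the domain below is of class $C^{m,1-1/p}$. For
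related necessity results, see \cite[Chapter 14]{MS}.

\begin{proposition}
Let $-1/p<\theta<m-1/p$ and $\sigma=m+1-\theta-1/p\notin\bZ$. Let
$\Omega\subset\bR^2$ be the $C^\sigma$ domain given in polar coordinates
$(r,s)$ by
\[
r<\phi(s):=2+\sum_{j\ge1}2^{-j\sigma}\cos(2^js).
\]
For every large $\lambda$ there is $f\in C_0^\infty(\Omega)$ such that
$\cP u=f$ has no solution in $W_{p,\theta}$.
\end{proposition}

\begin{proof}
Put $k=\lfloor\sigma\rfloor\in[1,m]$ and
$\nu=\theta-m+k=k+1-\sigma-1/p\in(-1/p,1/p')$. Let $u\in W_{p,\theta}$. Applying
Hardy's inequality $m-k$ times (see \cite[Section 8]{Ku}), we get
$D^ju\in L_{p,\nu}$ for $j\le m+k$. By H\"older's inequality,
$u\in W^{m+k}_q\cap\mathring W^m_q$ for some $q=q(p,\nu)\in(1,p)$.

\emph{Step 1: $u\in\mathring W_q^{m+1}$.} Let $g$ be the real or imaginary part
of a derivative of $u$ of order $m-1$, viewed near $\partial\Omega$ as a
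function of $(r,s)$. Its trace is zero, and we must show the same for $Dg$. Put
\[
J_h=(s_0-h,s_0+h),\qquad E_h=\{(r,s):\ s\in J_h,\ 0<\phi(s)-r<h\}.
\]
By Lebesgue's differentiation theorem,
$\int_{E_h}|\omega^\nu D^{k+1}g|^p=o(h)$ as $h\to0$, for almost every $s_0$.
For such $s_0$, H\"older's inequality gives
$h^{-2}\int_{E_h}|D^{k+1}g|=o(h^{\sigma-k-1})$. By the Poincar\'e inequality
there are real polynomials $\Pi_h$ of degree at most $k$ with
\[
h^{-2}\int_{E_h}|D^j(g-\Pi_h)|=o(h^{\sigma-j}),\qquad j\le k+1.
\]
At $z_0=(\phi(s_0),s_0)$ we then have
$|D^j(\Pi_h-\Pi_{h'})(z_0)|=o(h^{\sigma-j})$ for $h/2\le h'\le h$. Since
$\sigma>k$, summing over dyadic scales shows that $\Pi_h$ can be replaced by one
polynomial $\Pi$ independent of $h$. The trace inequality yields
\begin{equation}\label{trace}
\frac1h\int_{J_h}|\Pi(\phi(s),s)|\,ds=o(h^\sigma),\qquad
\frac1h\int_{J_h}|(Dg-D\Pi)(\phi(s),s)|\,ds=o(1).
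\end{equation}
In particular, the $C^1$ function $\Pi(\phi(s),s)$ vanishes at $s_0$ together
with its derivative.

Suppose that $\partial_r\Pi(z_0)\ne0$. Near $z_0$ the zero set of $\Pi$ is then
a smooth graph $r=\phi_0(s)$, and
$|\phi(s)-\phi_0(s)|\le N|\Pi(\phi(s),s)|$. Let $Q$ be the Taylor polynomial of
$\phi_0$ of degree $k$ at $s_0$. Then $h^{-1}\int_{J_h}|\phi-Q|$ is
$o(h^\sigma)$ as $h\to0$, and is at most $Nh^\sigma$ for all $h>0$.
Consequently, for every Schwartz function $\eta$,
\[
\int_\bR\eta(\xi)(\phi-Q)(s_0+2^{-j}\xi)\,d\xi=o(2^{-j\sigma})
\quad\text{as }j\to\infty.
\]
Choose $\eta$ with $\supp\hat\eta\subset(1/2,2)$ and $\hat\eta(1)\ne0$. It
annihilates polynomials and all terms of the series except the $j$-th. So the
modulus of the integral is a fixed positive multiple of $2^{-j\sigma}$, a
contradiction. Thus $\partial_r\Pi(z_0)=0$, and hence $D\Pi(z_0)=0$. By
\eqref{trace}, the trace of $Dg$ vanishes almost everywhere.

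\emph{Step 2.} Since $\Omega$ is $C^1$, solutions of $\cP u=f$ are unique in
$\mathring W^m_q$ for large $\lambda$, by the theorem of \cite{DK11} on
divergence form elliptic systems in bounded domains. Suppose that every
$f\in C_0^\infty(\Omega)$ has a solution $u_f\in W_{p,\theta}$. By Step 1,
$D_iu_f\in\mathring W^m_q$, so $D_iu_f=u_{D_if}$. By induction, all derivatives
of $u_f$ belong to $\mathring W^m_q$. The extension of $u_{f_0}$ by zero then
contradicts \eqref{nosol}.
\end{proof}

\subsection{Partially VMO coefficients}
Finally, Assumption \ref{A} cannot be relaxed so as to allow arbitrary
dependence on one spatial variable, even in the whole space. The case $m=1$ of
the next result settles the problem in \cite[Section 3]{Do20} in the negative.

\begin{proposition}
Let $d\ge2$ and $m\ge1$. There are bounded measurable real symmetric, uniformly
positive definite $2\times2$ matrices $A(x_1)$ and $B(x_1)$ such that, for
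\[
L=A(x_1)D_1^{2m}+B(x_1)D_2^{2m}+\sum_{j\ge3}D_j^{2m}
\]
and any $p\in(1,\infty)$, there is no constant $N$ with
$\|D^{2m}u\|_{L_p}\le N(\|Lu\|_{L_p}+\|u\|_{L_p})$ for all
$u\in C_0^\infty(\bR^d;\bR^2)$.
\end{proposition}

\begin{proof}
Identify $\bR^2$ with $\bC$. The periodic function $g(s)=-\cos2s+i\cos s$ has
mean zero. It avoids $(-\infty,0]$, because $g=1$ whenever $g$ is real. Let
$g_1$ be periodic with $g_1^{(2m)}=(-1)^{m+1}g$, and put $w=1+\eps g_1$ and
$z=\eps g$. For small $\eps>0$, the function $w$ has no zeros and $z/w$ avoids
$(-\infty,0]$. Let $b$ be the principal square root of $z/w$, and put
$e=bw=z/b$. Since $\Re b>0$, the real scalar products $e\cdot w$ and $e\cdot z$
are positive. Therefore
\[
A_0=\frac{e\otimes e}{e\cdot z}+z^\perp\otimes z^\perp,\qquad
B_0=\frac{e\otimes e}{e\cdot w}+w^\perp\otimes w^\perp
\]
are smooth, periodic, symmetric, and positive definite, and $A_0z=e=B_0w$. The
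function $U(x)=w(x_1)\cos x_2$ satisfies
\[
A_0(x_1)D_1^{2m}U+B_0(x_1)D_2^{2m}U=(-1)^{m+1}(A_0z-B_0w)\cos x_2=0.
\]

Put $(A,B)(x_1)=(A_0,B_0)(4^kx_1)$ for $2^{-k}<x_1<2^{1-k}$, $k\ge1$, and
$A=B=I$ elsewhere. Take a nonzero real $\eta\in C_0^\infty((1,2)^d)$, and set
$u_k(x)=\eta(2^kx)U(4^kx)$ and $M_k=4^{2mk}2^{-kd/p}$. In $Lu_k$ the terms in
which no derivative falls on $\eta$ cancel, so
$\|Lu_k\|_{L_p}+\|u_k\|_{L_p}\le N2^{-k}M_k$. On the other hand,
$\|D_2^{2m}u_k\|_{L_p}\ge cM_k$ for some $c>0$ and all large $k$.
\end{proof}

\end{document}
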